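\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{point}[prop]{}
\newtheorem{Def}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{examples}[prop]{Examples}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tame}{Tame}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\tp}{top}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rb}{\overline{\mathcal{R}}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Ko}{\mathcal{K}}
\newcommand{\bb}{\overline{\beta}}
\newcommand{\vect}{\mathrm{vect}_K}
\newcommand{\sSet}{\mathrm{sSet}_\ast}
\newcommand{\pardim}{\text{\rm par-dim}}

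\begin{document}

\title{Resolutions of tame functors on realisations of posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite-type posets $I$ for which every tame functor indexed by the realisation $\R(I)$ has a finite free resolution. The answer is a combinatorial condition on $I$, and it can fail for a lattice with seven elements. For an arbitrary finite-type $I$, every tame functor acquires a minimal resolution once boundary points are added to $\R(I)$. Koszul complexes compute its Betti diagrams in all degrees at all points of $\R(I)$, and the support of these diagrams decides for which $n$ the functor is $n$-resolvable. This leads to a syzygy theorem whose hypothesis and bound are optimal. We also characterise the posets whose tame functors are closed under finite limits, and those whose tame functors inherit model structures.
\end{abstract}

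\maketitle

\section{Introduction}

Multiparameter persistence studies functors from $[0,\infty)^r$ to vector spaces. The tame, or finitely presented, ones are convenient to work with because:
\begin{itemize}
\item kernels of maps between them are again tame;
\item they have minimal free resolutions of length at most $r$;
\item the Betti diagrams of these resolutions can be found one point at a time, from Koszul complexes.
\end{itemize}
Chach\'olski, Jin and Tombari~\cite{CJT} associate with a poset $I$ its \textbf{realisation} $\R(I)$, in such a way that $\R(\mathbb N^r)=[0,\infty)^r$. Their key result~\cite[Theorem 10.19]{CJT} concerns a finite-type poset $I$ and a functor $F$ on $\R(I)$ which is assumed to be $n$-resolvable, that is, to have the first $n$ terms of a resolution by finitely generated free functors. Given a finite grid containing the supports of the Betti diagrams of $F$, it identifies these diagrams with Koszul homology in degrees $i<n$ (for $i>2$ the grid has to be fine enough). It also shows that they vanish in degrees $i<n$ above the parental dimension.

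Tameness is the same as $2$-resolvability, so for a general tame functor this theorem reaches only the degrees $0$ and $1$. Higher resolvability has been established for realisations of consistent upper semilattices~\cite{CJT} and of finite posets of dimension at most one, the latter by Chach\'olski, Giunti, Landi and Tombari~\cite{CGLT}. Koszul complexes have since been extended to relative Betti diagrams over finite posets~\cite{CGRST}. To our knowledge it has remained open which tame functors on a realisation are $n$-resolvable for $n>2$, and which realisations have the three properties above. In this article we answer both questions.

\bigskip
The best conceivable statement would be that all realisations of finite-type posets have the three properties, with $r$ replaced by the parental dimension. This is false (Examples~\ref{ex:cube} and~\ref{ex:sphere}). What goes wrong is that syzygies can be generated on the open faces of the cubes from which $\R(I)$ is built. We therefore add these faces, obtaining a poset $\Rb(I)$. Every tame $F$ extends to $\Rb(I)$ and has a minimal resolution there, with Betti diagrams $\bb^iF$. Our main result, Theorem~\ref{thm:main}, holds for every finite-type $I$ and every tame $F$:
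\begin{itemize}
\item at every point of $\R(I)$ and in every degree, $\bb^iF$ is the homology of a Koszul complex, and a grid supporting all the $\bb^iF$ can be read off any presentation of $F$;
\item $F$ is $n$-resolvable if and only if $\bb^iF$ is supported on a finite subset of $\R(I)$ for all $i<n$, in which case these are the usual Betti diagrams;
\item if all parental dimensions are at most $d$ and $F$ is $(d+1)$-resolvable, then $F$ has a free resolution of length at most $d$. For no $d\geq2$ is $d$-resolvability enough.
\end{itemize}
Theorem~\ref{thm:syzygy} then shows that all tame functors on $\R(I)$ have finite free resolutions if and only if $I$ is \textbf{locally admissible}. This means that every interval of $I$ is a lattice, that these lattices satisfy a weak form of consistency, and that two elements with a common lower bound have finitely many minimal upper bounds. In this case the supremum of the lengths of minimal resolutions equals the supremum of the parental dimensions.

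The article has two parts. Part I is about minimal upper bounds in realisations. Among other things it gives a necessary and sufficient condition for $\R(I)$ to be an upper semilattice (Corollary~\ref{cor:class}), where~\cite[Proposition 6.7]{CJT} gives a sufficient one. Part II is about tame functors, and begins with arbitrary indexing posets. Section~\ref{sec:limits} answers the question, raised in~\cite[Section 8]{CJT}, of when tame functors are closed under finite limits. Section~\ref{sec:model} shows that the existence of transfers, from which model structures are obtained in~\cite{CJT,CGLT}, is also necessary for them. Section~\ref{sec:betti} contains the results on Betti diagrams.

Several ideas come from elsewhere. The finiteness conditions on minimal upper bounds in Section~\ref{sec:basic} belong to domain theory~\cite{Plotkin,AJ}, and were applied to persistence modules by Hyry and Klemetti~\cite{HK1}. Adding limit points in order to make modules finitely presented is done for $\mathbb Z^r$ in~\cite{HK2}, following Perling. Our Koszul complex is that of~\cite{CJT} taken on an arbitrarily fine grid, and is analogous to the open Koszul complex of Geist and Miller~\cite{GM}.

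\bigskip
\noindent
\textbf{Part I, posets.}

\section{Basic notions}\label{sec:basic}

\begin{point}
We keep the vocabulary of~\cite{CJT}. For a subset $S$ and an element $a$ of a poset $J$, write $(S\leq a):=\{s\in S\mid s\leq a\}$ and $(a\leq S):=\{s\in S\mid a\leq s\}$. Lower and upper bounds are called \textbf{ancestors} and \textbf{descendents}. A \textbf{sup} is a minimal descendent, and a \textbf{coproduct} is a least descendent. In an \textbf{upper semilattice} every pair of elements has a coproduct. The elements covered by $a$ are its \textbf{parents}, and they form the set $\Pa(a)$. The poset $J$ is of \textbf{finite-type} if all the sets $J\leq a$ are finite.
\end{point}

\begin{point}\label{pt:bounded}
Call a subset of $J$ \textbf{finitely bounded} if it has finitely many sups (possibly none) and each of its descendents lies above one of them. Equivalently, its descendents are the elements lying above some member of a finite set. If all pairs are finitely bounded then, by induction, so are all finite non-empty subsets.

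A finite subposet $T\subset J$ \textbf{has a transfer} if, for every $x$ in $J$, the set $T\leq x$ is empty or has a global maximum. The poset $J$ \textbf{has enough transfers} if each finite subset is contained in such a $T$. In that case all pairs are finitely bounded: if $u,v\in T$, then every descendent $x$ of $\{u,v\}$ lies above the descendent $\max(T\leq x)$.
\end{point}

\begin{lemma}\label{lem:closure}
Let $\mathcal E$ be a set of pairs of elements of $J$. Assume that every pair in $\mathcal E$ has finitely many sups, and has a coproduct in $J\leq z$ for each of its descendents $z$. Then every finite $S\subset J$ is contained in a finite $T$ with the following property: if a pair in $\mathcal E$ is contained in $T$, then so are all its sups.
\end{lemma}

\begin{proof}
Set $T_0:=S$, and obtain $T_{k+1}$ from $T_k$ by adding the sups of the pairs in $\mathcal E$ that are contained in $T_k$. These sets are finite. We claim that every $t$ in $T_k$ satisfies:
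\begin{center}
$(\ast)$\quad if $t$ and $y$ have a descendent $z$, and $(S\leq t)\subset(S\leq y)$, then $t\leq y$.
\end{center}
This is clear for $k=0$. If $t$ is a sup of a pair $\{u,v\}\in\mathcal E$ whose members satisfy $(\ast)$, then $u,v\leq y$. Being a sup, $t$ is the coproduct of $u$ and $v$ in $J\leq z$, so $t\leq y$. This proves the claim.

By $(\ast)$, if $u<t$ and $t\in T_k$, then $(S\leq u)\subsetneq(S\leq t)$. Each element of $T_{k+1}\setminus T_k$ lies strictly above an element of $T_k\setminus T_{k-1}$, where $T_{-1}=\emptyset$. It therefore has at least $k+2$ elements of $S$ below it. Thus the sequence stabilises, and $T:=T_{|S|}$ has the required property.
\end{proof}

\section{Completing realisations}

From now on $I$ denotes a poset of finite-type.

\begin{point}
Consider pairs $u=(a,f)$ with $a\in I$ and $f\colon\Pa(a)\to[-1,0]$. Put $\supp(f):=\{x\mid f(x)<0\}$, and define $u^\sharp\colon I\to[-1,0]$ by
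\[
u^\sharp(x):=\begin{cases}-1&\text{if }a\leq x,\\ \min\bigl(\{0\}\cup\{f(y)\mid y\in\Pa(a),\ y\leq x\}\bigr)&\text{otherwise.}\end{cases}
\]
On $\Pa(a)$ this function agrees with $f$. Its restriction to $\Pa(b)$, for $b\geq a$, is the translation $T_{a\leq b}f$ of~\cite{CJT}. By~\cite[Lemmas 4.6 and 4.8]{CJT} the following is a partial order:
\[
u=(a,f)\leq(b,g)\quad\text{if }a\leq b\text{ and }u^\sharp(x)\leq g(x)\text{ for all }x\in\Pa(b).
\]
We say that $(a,f)$ lies \textbf{over} $a$.
\end{point}

\begin{Def}
The \textbf{completed realisation} $\Rb(I)$ is the poset of pairs $(a,f)$ for which $\supp(f)$ has an ancestor in $I$. The \textbf{realisation} $\R(I)\subset\Rb(I)$ consists of the pairs for which $f$ does not take the value $-1$. The remaining elements of $\Rb(I)$ are called \textbf{boundary points}.
\end{Def}

\begin{lemma}\label{lem:basic}
Let $u=(a,f)$ be in $\Rb(I)$ and let $w$ be in $I$.
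\begin{enumerate}
\item Every pair $(b,g)\geq u$ belongs to $\Rb(I)$.
\item $u\leq(w,0)$ if and only if $a\leq w$, and $(w,0)\leq u$ if and only if $w$ is an ancestor of $\{a\}\cup\supp(f)$.
\item The subposet $(w,0)\leq\R(I)$ is isomorphic to $\R(w\leq I)$. Every element of $\R(I)$ belongs to such a subposet.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\{a\}\cup\supp(f)$ has an ancestor. If $g(x)<0$, then $u^\sharp(x)<0$, so $x$ lies above an element of this set. This gives (1). Statement (2) is the definition of the order, since $(w,0)^\sharp$ is $-1$ on $w\leq I$ and $0$ elsewhere.

The parents of $a$ in $w\leq I$ are its parents in $I$ that lie above $w$. By (2), extension by zero is thus a bijection from $\R(w\leq I)$ to $(w,0)\leq\R(I)$. It is an isomorphism because, for $u\geq(w,0)$, the function $u^\sharp$ vanishes outside $w\leq I$ and is the same on $w\leq I$ in both posets. The last assertion follows from (2).
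\end{proof}

\begin{point}\label{pt:grid}
For a finite $V\subset(-1,0)$, put $\overline V:=V\cup\{-1,0\}$. The \textbf{grid} $\Rb(I,V)\subset\Rb(I)$ consists of the pairs $(a,f)$ such that $f$ takes values in $\overline V$. It is of finite-type. Put $\R(I,V):=\Rb(I,V)\cap\R(I)$.

For $z=(a,f)$ in $\Rb(I)$, let $\lfloor z\rfloor$ be obtained by rounding the values of $f$ down to $\overline V$. The support does not change, so $\lfloor z\rfloor$ is in the grid. If $y$ is in the grid, then $y^\sharp$ takes values in $\overline V$, and hence
\begin{equation}\label{eq:floor}
y\leq z\quad\text{if and only if}\quad y\leq\lfloor z\rfloor.
\end{equation}
In particular $\lfloor-\rfloor\colon\Rb(I)\to\Rb(I,V)$ preserves the order. Every $z$ lies below an element $z'$ of $\R(I)$ with $\lfloor z'\rfloor=\lfloor z\rfloor$, obtained by raising the values $-1$ slightly.
\end{point}

\begin{point}\label{pt:pardim}
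For $z=(a,f)$ in $\R(I)$, consider the simplicial complex
\[
\Delta_z:=\{S\subset\Pa(a)\mid S\cup\supp(f)\text{ has an ancestor}\}.
\]
By~\cite[Proposition 3.5 and Corollary 4.18]{CJT} the \textbf{parental dimensions} of $z$ and $a$ are given by the following formulas, which can serve here as definitions:
\[
\pardim(z)=\max\{|S|\mid S\in\Delta_z\},\qquad\pardim(a)=\pardim(a,0)\geq\pardim(z).
\]
We write $\pardim(I)$ for the supremum of these numbers.
\end{point}

\section{Sups in realisations}

As in~\cite{CJT}, an element $x$ is \textbf{$a$-consistent} if it lies above $a$ or above a parent of $a$. Note that this holds whenever $(a,f)^\sharp(x)<0$. For $c$ in $I$ and $x$ in $\Pa(c)$, put
\[
C(x,c):=\{a\leq c\mid x\text{ is $a$-consistent}\}.
\]

\begin{Def}\label{def:adm}
The poset $I$ is called:
\begin{itemize}
\item \textbf{weakly consistent} if, for all $c\in I$ and $x\in\Pa(c)$, every sup $s\leq c$ of two elements of $C(x,c)$ belongs to $C(x,c)$;
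\item \textbf{admissible} if it is weakly consistent, every $I\leq c$ is an upper semilattice, and every pair has finitely many sups;
\item \textbf{locally admissible} if $w\leq I$ is admissible for every $w$ in $I$.
\end{itemize}
\end{Def}

Explicitly, $I$ is locally admissible if and only if the following three conditions hold. Every interval $[w,c]$ is a lattice. For every parent $x$ of $c$ in this lattice, the elements $a\in[w,c]$ such that $a\wedge x$ is $a$ or a parent of $a$ are closed under coproducts of pairs. Every pair with an ancestor has finitely many sups.

\begin{point}\label{pt:m}
Let $u=(a,f)$ and $v=(b,g)$ be in $\R(I)$. Put $m:=\max(u^\sharp,v^\sharp)$, and let $m_c$ be the restriction of $m$ to $\Pa(c)$. The descendents of $\{u,v\}$ in $\R(I)$ are the elements $(c,h)$ with $c\geq a,b$ and $h\geq m_c$. By Lemma~\ref{lem:basic}.(1), they include
\[
c_\delta:=\bigl(c,\max(m_c,-1+\delta)\bigr)\qquad\text{for }c\geq a,b\text{ and }0<\delta<1.
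\]
We have $m(x)=-1$ exactly when $x\geq a,b$. So for $c\geq a,b$, the function $m_c$ avoids $-1$ if and only if $c$ is a sup of $\{a,b\}$.
\end{point}

\begin{lemma}\label{lem:sups}
The sups of $\{u,v\}$ in $\R(I)$ are the elements $(s,m_s)$, where $s$ is a sup of $\{a,b\}$.
\end{lemma}

\begin{proof}
These elements are minimal descendents by~\ref{pt:m}. Conversely, let $(c,h)$ be a sup. For all small $\delta$ we have $c_\delta\leq(c,h)$, and hence $c_\delta=(c,h)$. Thus $h=m_c$, and $m_c$ avoids $-1$.
\end{proof}

(In~\cite[Examples 6.9]{CJT} an element of a different form is described as a sup. It is not minimal, because its value at $a\vee b$ can be lowered.)

\begin{thm}\label{thm:sups}
The following statements are equivalent:
\begin{enumerate}
\item $I$ is weakly consistent and every $I\leq c$ is an upper semilattice;
\item $\R(I)\leq z$ is an upper semilattice for every $z$ in $\R(I)$;
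\item every descendent of a pair in $\R(I)$ lies above a sup of this pair.
\end{enumerate}
\end{thm}

\begin{proof}
We use the notation of~\ref{pt:m}.

\smallskip\noindent
(1)$\Rightarrow$(2):\quad Let $z=(c,h)$ be a descendent of $\{u,v\}$, and let $s$ be the coproduct of $a$ and $b$ in $I\leq c$. We first show
\begin{equation}\label{eq:key}
(s,m_s)^\sharp(x)\leq m(x)\quad\text{for all }x\in\Pa(c).
\end{equation}
We can assume $s\not\leq x$ and $m(x)<0$. Then $a$ and $b$ are in $C(x,c)$, hence so is $s$. Thus there is a parent $y$ of $s$ with $y\leq x$. If $p$ lies below both $s$ and $x$, then so does the coproduct $p\vee y$ in $I\leq c$. This gives $y\leq p\vee y<s$, so $p\leq y$. Applying this to $a$, $b$ and their parents, we get $u^\sharp(y)=u^\sharp(x)$ and $v^\sharp(y)=v^\sharp(x)$. Therefore $(s,m_s)^\sharp(x)\leq m(y)=m(x)$, which is~\eqref{eq:key}.

It follows that $(s,m_s)\leq z$. If $(c',h')\leq z$ is another descendent of $\{u,v\}$, then $s$ is also the coproduct of $a$ and $b$ in $I\leq c'$. So $(s,m_s)\leq(c',h')$ by the same argument, and $(s,m_s)$ is the coproduct of $u$ and $v$ in $\R(I)\leq z$.

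\smallskip\noindent
(2)$\Rightarrow$(3):\quad The coproduct of a pair in $\R(I)\leq z$ is a sup of it.

\smallskip\noindent
(3)$\Rightarrow$(1):\quad Let $c\geq a,b$, and let $u,v$ be any elements of $\R(I)$ over $a,b$. Choose $\delta$ such that $-1+\delta$ is smaller than all values of $f$ and $g$. By (3) and Lemma~\ref{lem:sups}, there is a sup $s\leq c$ of $\{a,b\}$ with $(s,m_s)\leq c_\delta$. Neither $m$ nor $(s,m_s)^\sharp$ takes a value in $(-1,-1+\delta]$, so~\eqref{eq:key} holds for this $s$.

Take $f=0$ and $g=0$. Since $m_s$ avoids $-1$, inequality~\eqref{eq:key} shows that $s\leq x$ for every parent $x$ of $c$ with $x\geq a,b$. We deduce, by induction on $|I\leq c|$, that $s$ is the only sup of $\{a,b\}$ below $c$. Let $s'\leq c$ be a sup. If $s'=c$, then $s=c$. Otherwise $s'$ lies below a parent $x$ of $c$. Then $s\leq x$ as well, and $s=s'$ by induction. As $I\leq c$ is finite, $s$ is the coproduct of $a$ and $b$ in it.

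Finally, let $a$ and $b$ be in $C(x,c)$. If $a\leq x$, take $f=0$. Otherwise let $f$ be $-\frac12$ at one parent of $a$ lying below $x$, and $0$ at the others. Choose $g$ in the same way. Then $m(x)<0$, so~\eqref{eq:key} gives $(s,m_s)^\sharp(x)<0$, where $s$ is the unique sup of $\{a,b\}$ below $c$. Thus $s$ is in $C(x,c)$.
\end{proof}

\begin{cor}\label{cor:class}
\begin{enumerate}
\item $\R(I)$ is an upper semilattice if and only if $I$ is a weakly consistent upper semilattice.
\item $I$ is admissible if and only if all pairs in $\R(I)$ are finitely bounded, and this happens if and only if $\R(I)$ has enough transfers.
\item $I$ is locally admissible if and only if all pairs in $\R(I)$ that have an ancestor are finitely bounded. In this case every finite subset of $\R(I)$ is contained in a finite $T$ such that each $T\leq z$ is a disjoint union of posets with global maxima.
\end{enumerate}
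\end{cor}

\begin{proof}
By Lemma~\ref{lem:sups}, the pairs $\{u,v\}$ and $\{a,b\}$ have the same number of sups. A pair has a coproduct exactly when it is finitely bounded and has one sup. So Theorem~\ref{thm:sups} gives (1) and the first equivalence in (2).

If $I$ is admissible, then by Theorem~\ref{thm:sups} we can apply Lemma~\ref{lem:closure} to the set of all pairs in $\R(I)$. For the resulting $T$, any two elements of $T\leq z$ have a descendent in $T\leq z$, so $T$ has a transfer. The converse is in~\ref{pt:bounded}.

A pair in $\R(I)$ has an ancestor if and only if it is contained in $\R(w\leq I)$ for some $w$, and then so are all its descendents (Lemma~\ref{lem:basic}.(3)). The equivalence in (3) thus follows from (2). Moreover, Lemma~\ref{lem:closure} applies to the set of pairs with an ancestor. For the resulting $T$, two maximal elements of $T\leq z$ with an ancestor have a descendent in $T\leq z$, and so are equal. Hence each element of $T\leq z$ lies below exactly one maximal element, which is the last assertion.
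\end{proof}

\begin{examples}
The two classes treated in~\cite{CJT,CGLT} are admissible. In a consistent upper semilattice, $C(x,c)$ consists of all $a\leq c$ that share an ancestor with $x$. In a finite poset of dimension at most one, $I\leq c$ is a tree with root $c$, and $C(x,c)=(I\leq x)\cup\{c\}$.

There are many others. The poset of non-empty simplices of a simplicial complex is admissible, as $C(x,c)$ omits only the vertex of $c$ opposite to $x$. The pentagon $0<h<b<c$, $0<x<c$ is admissible but not consistent, as $C(x,c)$ omits only $b$. Two minimal elements with infinitely many pairwise incomparable descendents form a poset that is locally admissible but not admissible.
\end{examples}

\bigskip
\noindent
\textbf{Part II, tameness.}

\section{Limits of tame functors}\label{sec:limits}

\begin{point}\label{pt:tame}
Let $J$ be any poset and $\mathcal C$ a category with finite colimits. A functor $F\colon J\to\mathcal C$ is \textbf{discretised} by a finite $S\subset J$ if $\colim_{S\leq x}F\to F(x)$ is an isomorphism for all $x$. It is \textbf{tame} if such an $S$ exists. Any larger finite set then discretises $F$ too, and the category $\Tame(J,\mathcal C)$ of tame functors is closed under finite colimits~\cite[Proposition 8.2]{CJT}. For an object $A$, we write $A[t,-)$ for the tame functor that is constant with value $A$ on $t\leq J$ and initial elsewhere.

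Fix a field $K$, and let $\vect$ be the category of finite dimensional vector spaces. A \textbf{free} functor is a finite direct sum of functors $K[t,-)$. An \textbf{$n$-resolution} of $F$ is an exact sequence $P_{n-1}\to\cdots\to P_0\to F\to0$ with all $P_i$ free, where $n=\infty$ is allowed. A functor $J\to\vect$ is tame if and only if it is $2$-resolvable~\cite[Proposition 10.3]{CJT}.
\end{point}

\begin{prop}\label{prop:kernels}
The following statements about a poset $J$ are equivalent:
\begin{enumerate}
\item every pair in $J$ that has an ancestor is finitely bounded;
\item $\Tame(J,\vect)$ is closed under kernels;
\item every tame functor $J\to\vect$ is $3$-resolvable.
\end{enumerate}
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2):\quad Finitely presented functors are closed under kernels as soon as the kernel of every map between free functors is finitely generated~\cite{Freyd}. Such a map $\bigoplus_jK[u_j,-)\to\bigoplus_iK[w_i,-)$ is a scalar matrix whose entry $(i,j)$ vanishes unless $w_i\leq u_j$. Its kernel at $x$ consists of the null vectors supported in $\{j\mid u_j\leq x\}$. This space is spanned by non-zero null vectors of minimal support, and up to scalars the matrix has finitely many of those. It is therefore enough to show that $\{u_j\mid j\in A\}$ is finitely bounded for every minimal support $A$.

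By minimality, the columns indexed by $A$ cannot be split into two non-empty groups with no non-zero row in common. So $A$ can be ordered in such a way that each $u_j$ after the first shares an ancestor with an earlier one. It then shares an ancestor with every sup of all the earlier ones, and the claim follows from (1) by induction.

\smallskip\noindent
(2)$\Rightarrow$(3):\quad Cover the kernel of a presentation.

\smallskip\noindent
(3)$\Rightarrow$(1):\quad Let $w\leq u,v$, and consider the sum of the inclusions $K[u,-)\oplus K[v,-)\to K[w,-)$. Its cokernel is $3$-resolvable, so its kernel is finitely generated by Schanuel's lemma. This kernel is $K$ on the descendents of $\{u,v\}$ and $0$ elsewhere. Hence $\{u,v\}$ is finitely bounded.
\end{proof}

For general $\mathcal C$ we need a non-additive version of~\cite[Corollary 4.13]{HK1}. For a finite $S\subset J$, let $\sigma_S\colon J\to2^S$ map $x$ to $S\leq x$.

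\begin{lemma}\label{lem:encode}
Assume all pairs in $J$ are finitely bounded and $\mathcal C$ has finite colimits. Then $F\colon J\to\mathcal C$ is tame if and only if it is isomorphic to $H\sigma_S$, for a finite $S$ and a functor $H\colon2^S\to\mathcal C$ with $H(\emptyset)$ initial.
\end{lemma}

\begin{proof}
If $S$ discretises $F$, take $H(A):=\colim_AF$. Conversely, write $\sigma=\sigma_S$. Let $T_1$ be the set of sups of non-empty subsets of $S$, and let $T$ be obtained by adding the sups of pairs in $T_1$. We claim that the finite set $T$ discretises $H\sigma$.

If $\sigma(x)$ is empty, then so is $T\leq x$, and there is nothing to prove. Otherwise, for $\emptyset\neq B\subset\sigma(x)$, let $T_B$ be the poset of descendents of $B$ in $T\leq x$. It is non-empty and connected: each of its elements lies above a sup of $B$, and two sups of $B$ below $x$ have a sup below $x$. Given a cocone $(c_t\colon H\sigma(t)\to X)_{t\in(T\leq x)}$, the morphism
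\[
c_B:=c_t\circ H(B\subset\sigma(t))
\]
is therefore independent of $t\in T_B$. These morphisms are compatible with inclusions of the sets $B$, and $c_t=c_{\sigma(t)}$. So the cocone factors through $c_{\sigma(x)}\colon H\sigma(x)\to X$. The factorisation is unique because $\sigma(t)=\sigma(x)$ for $t\in T_{\sigma(x)}$.
\end{proof}

A category is \textbf{pointed} if it has a zero object. The category of pointed simplicial sets is denoted by $\sSet$.

\begin{thm}\label{thm:limits}
The following statements about a poset $J$ are equivalent:
\begin{enumerate}
\item all pairs in $J$ are finitely bounded;
\item for every pointed $\mathcal C$ with finite limits and colimits, $\Tame(J,\mathcal C)$ is closed under finite limits in $\Fun(J,\mathcal C)$;
\item the category $\Tame(J,\sSet)$ has binary products.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2):\quad Given a finite diagram of tame functors $F_l$, choose $S$ that discretises all of them, and put $H_l(A):=\colim_AF_l$. This is natural in $l$, and $\lim F_l\cong(\lim H_l)\sigma_S$. The value of $\lim H_l$ at $\emptyset$ is the zero object, so Lemma~\ref{lem:encode} applies.

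\smallskip\noindent
(2)$\Rightarrow$(3) is clear.

\smallskip\noindent
(3)$\Rightarrow$(1):\quad The tame functor $\Delta^n_+[x,-)$ corepresents the $n$-simplices at $x$, so products in $\Tame(J,\sSet)$ are objectwise. Thus $S^0[u,-)\times S^0[v,-)$ is discretised by a finite $T$. It has a vertex with neither coordinate at the base point exactly at the descendents of $\{u,v\}$. Each descendent therefore lies above a descendent belonging to $T$.
\end{proof}

An assumption such as pointedness is needed here and in the next section, and also in~\cite[Proposition 8.4 and Theorem 9.3]{CJT}. For instance, a tame set valued functor on $\mathbb R$ is empty far to the left, so there is no terminal one.

\section{Model structures on tame functors}\label{sec:model}

Model categories are understood as in~\cite{DS}, so only finite limits and colimits are required. Say that $\Tame(J,\mathcal M)$ \textbf{inherits a model structure} from $\mathcal M$ if it has one whose weak equivalences and fibrations are the objectwise ones. The implication (1)$\Rightarrow$(2) below is the argument of~\cite{CJT,CGLT}. The converse is the new part.

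\begin{thm}\label{thm:model}
The following statements about a poset $J$ are equivalent:
\begin{enumerate}
\item $J$ has enough transfers;
\item $\Tame(J,\mathcal M)$ inherits a model structure from every pointed model category $\mathcal M$;
\item $\Tame(J,\sSet)$ inherits a model structure from $\sSet$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2):\quad Finite colimits and limits exist by~\ref{pt:tame} and Theorem~\ref{thm:limits}. Define cofibrations by the left lifting property against acyclic fibrations. The two-out-of-three and retract axioms are clear.

Given a map, choose a finite $T$ with a transfer that discretises its source and target. Factor its restriction in the projective model structure on $\Fun(T,\mathcal M)$, and take left Kan extensions. The Kan extension of $G$ sends $x$ to $G(\max(T\leq x))$, or to zero if $T\leq x$ is empty. So it preserves weak equivalences and fibrations. By adjunction it preserves cofibrations, and sends acyclic cofibrations to maps that lift against all fibrations. This gives both factorisations. It also shows that every acyclic cofibration is a retract of a map that lifts against all fibrations, which is the remaining axiom.

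\smallskip\noindent
(2)$\Rightarrow$(3) is clear.

\smallskip\noindent
(3)$\Rightarrow$(1):\quad By Theorem~\ref{thm:limits}, all pairs in $J$ are finitely bounded. Let $R_n$ be the right adjoint of the functor $A\mapsto A_n$ from pointed simplicial sets to pointed sets. It sends surjections to acyclic fibrations, since injections of sets lift against surjections. By Lemma~\ref{lem:encode}, composition with $R_n$ preserves tameness.

Let $S\subset J$ be finite, and put $X:=\bigvee_{s\in S}S^0[s,-)$. This functor is cofibrant, because acyclic fibrations are surjective on vertices. Factor $X\to\ast$ as a cofibration $X\to Y$ followed by an acyclic fibration $Y\to\ast$. Let $T_0$ discretise $Y$. For each $n$ the map
\[
Z:=\bigvee_{t\in T_0}Y_n(t)[t,-)\longrightarrow Y_n
\]
is an objectwise surjection of tame functors. Since $Y$ is cofibrant, the unit $Y\to R_nY_n$ lifts to $R_nZ$. Hence $Z\to Y_n$ has a natural section, and in particular the structure maps of $Y$ are injective. For a simplex $y\in Y_n(x)$ other than the base point, let $b(y)\in T_0$ index the summand of $Z(x)$ that contains its image under the section. By naturality, for $x'\leq x$,
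\begin{center}
$y$ comes from $Y_n(x')$ if and only if $b(y)\leq x'$.
\end{center}
Also, $b(y)$ is unchanged by the structure maps. Let $T\subset T_0$ be the set of all the elements $b(y)$, for all $n$ and $x$.

The unit $X\to R_0X_0$ extends over $Y$, because $R_0X_0\to\ast$ is an acyclic fibration. So $X_0$ is a retract of $Y_0$. The generating vertex of $S^0[s,-)$ does not come from any $x'<s$ in $X$, and hence neither does its image $y$ in $Y_0(s)$. Thus $b(y)=s$, and $S\subset T$.

Finally let $t,t'\in(T\leq x)$. There are simplices $y\in Y_p(x)$ and $y'\in Y_q(x)$ with $b(y)=t$ and $b(y')=t'$. As $Y(x)\to\ast$ is an acyclic fibration, the map $\Delta^p\amalg\Delta^q\to Y(x)$ that they define extends to a simplex $y''\colon\Delta^{p+q+1}\to Y(x)$, which is not the base point. It comes from $Y(b(y''))$, and so do its faces. Hence $t,t'\leq b(y'')\leq x$. The finite set $T\leq x$ is therefore empty or has a global maximum.
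\end{proof}

The conditions in Theorems~\ref{thm:limits} and~\ref{thm:model} are different. Consider the poset $\{a_i,b_i\mid i\in\mathbb N\}$ in which $a_i,b_i<a_j,b_j$ for $i<j$. All its pairs are finitely bounded, but no finite subposet containing $a_0$ and $b_0$ has a transfer. For realisations, by Corollary~\ref{cor:class}.(2), the difference disappears:

\begin{cor}
The following statements about a finite-type poset $I$ are equivalent:
\begin{enumerate}
\item $I$ is admissible;
\item $\Tame(\R(I),\mathcal C)$ is closed under finite limits for every pointed $\mathcal C$ with finite limits and colimits;
\item $\Tame(\R(I),\mathcal M)$ inherits a model structure from every pointed model category $\mathcal M$.
\end{enumerate}
\end{cor}

\section{Betti diagrams of tame functors on realisations}\label{sec:betti}

\begin{point}[\em Minimal resolutions]\label{pt:min}
For a vector space valued functor $G$ on a poset $Q$, and for $z$ in $Q$, put
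\[
\tp_zG:=G(z)\Big/\sum_{y<z}\operatorname{im}G(y<z).
\]
The functor $\tp_z$ is right exact, and it sends the projective functor $\bigoplus_{y\in Q}B_y[y,-)$ to $B_z$. A resolution $P\to G$ by such sums, which may be infinite, is \textbf{minimal} if the differential of $\tp_zP$ vanishes for all $z$. In that case $\tp_zP_i$ is the $i$-th left derived functor of $\tp_z$ at $G$, and so depends only on $G$.

If $Q$ is of finite-type and $G$ has finite dimensional values, then a minimal resolution with finite dimensional values exists. Indeed, choose sections of the maps $G(y)\to\tp_yG$. The resulting map $\bigoplus_y(\tp_yG)[y,-)\to G$ is surjective, by induction on $|Q\leq z|$, and induces isomorphisms on all $\tp_z$. Then repeat with its kernel.

In~\cite{CJT} an $n$-resolution of $F$ is called minimal if all its endomorphisms over $F$ are isomorphisms. The multiplicity spaces of its $i$-th term form the \textbf{Betti diagram} $\beta^iF$. We compare the two notions in Theorem~\ref{thm:main}.(2).
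\end{point}

\begin{point}[\em Extension to the boundary]\label{pt:ext}
Let $F\colon\R(I)\to\vect$ be tame. A finite set $V\subset(-1,0)$ is \textbf{adapted} to $F$ if $F$ has a presentation whose generators and relations lie in $\R(I,V)$. Such a set is obtained by listing the coordinates that occur in any presentation.

Let $\overline F$ be the left Kan extension of $F$ to $\Rb(I)$. It is presented by the same matrix as $F$, and it restricts to $F$. If $V$ is adapted, then by~\eqref{eq:floor} the map $\overline F(\lfloor z\rfloor)\to\overline F(z)$ is an isomorphism for every $z$.

Take a minimal resolution of the restriction of $\overline F$ to the finite-type poset $\Rb(I,V)$, and compose it with $\lfloor-\rfloor$. By~\eqref{eq:floor} again, this turns $K[y,-)$ on the grid into $K[y,-)$ on $\Rb(I)$. We obtain a minimal resolution
\[
P\to\overline F,\qquad P_i=\bigoplus_{y\in\Rb(I,V)}(\bb^iF)_y[y,-).
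\]
We call $(\bb^iF)_z:=\tp_zP_i$ the \textbf{extended Betti diagrams} of $F$. By~\ref{pt:min} they do not depend on $V$. They are finite dimensional, and they vanish outside $\Rb(I,V)$ for every adapted $V$. The value at a grid point $z$ depends only on the restriction of $\overline F$ to the finite poset $\Rb(I,V)\leq z$.

For a boundary point $y=(b,g)$, the restriction of $K[y,-)$ to $\R(I)$ is the increasing union of the free functors generated at $(b,\max(g,-1+\delta))$ as $\delta\to0$. So $P$ restricts to a flat resolution of $F$.
\end{point}

\begin{point}[\em Koszul complexes]\label{pt:koszul}
Let $z=(a,f)$ be any element of $\R(I)$, and let $V$ be adapted to $F$. Choose $\delta>0$ such that no interval $[f(x)-\delta,f(x))$, for $x\in\Pa(a)$, meets $\overline V$. For $S\in\Delta_z$, put $z_S:=(a,f-\delta1_S)\in\R(I)$, where $1_S$ is the indicator function of $S$. Order $\Pa(a)$ linearly. The \textbf{Koszul complex} of $F$ at $z$ is
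\[
(\Ko_zF)_k:=\bigoplus_{S\in\Delta_z,\ |S|=k}F(z_S).
\]
On the summand indexed by $S=\{s_0,\dots,s_{k-1}\}$, listed in order, its differential is $\sum_j(-1)^jF(z_S\leq z_{S\setminus\{s_j\}})$. The points $\lfloor z_S\rfloor$ do not depend on $\delta$. Hence, up to isomorphism, $\Ko_zF$ is the same for all small $\delta$ and does not depend on $V$. It vanishes in degrees above $\pardim(z)$. If $z$ is in the grid, and $V$ has an element smaller than all values of $f$, then $\Ko_zF$ is the complex of~\cite[Theorem 10.19.(2)]{CJT}.
\end{point}

\begin{thm}\label{thm:main}
Let $I$ be a poset of finite-type and $F\colon\R(I)\to\vect$ a tame functor.
\begin{enumerate}
\item For all $z$ in $\R(I)$ and all $i\geq0$, the vector spaces $(\bb^iF)_z$ and $H_i(\Ko_zF)$ are isomorphic.
\item Let $1\leq n\leq\infty$. The functor $F$ is $n$-resolvable if and only if, for every $i<n$, the support of $\bb^iF$ is finite and contains no boundary point. In this case $F$ has a minimal $n$-resolution in the sense of~\cite{CJT}, and $\beta^iF\cong\bb^iF$ for $i<n$.
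\item Let $1\leq n<\infty$. If $F$ is $n$-resolvable and $H_n(\Ko_zF)=0$ for all $z$ in $\R(I)$, then $F$ has a free resolution of length less than $n$. In particular, if $\pardim(I)\leq d$ and $F$ is $(d+1)$-resolvable, then $F$ has a free resolution of length at most $d$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $V$ be adapted to $F$, and let $P\to\overline F$ be as in~\ref{pt:ext}.

\smallskip\noindent
(1):\quad Fix $z=(a,f)$ and $\delta$ as in~\ref{pt:koszul}. The same formula defines $\Ko_zG$ for every functor $G$ on $\Rb(I)$. This construction is exact, commutes with direct sums, and has a natural map $\Ko_zG\to\tp_zG$ in degree $0$. We claim that this map is a quasi-isomorphism for $G=K[y,-)$ with $y=(b,g)$ in $\Rb(I,V)$.

If $y\not\leq z$, both sides vanish. Assume $y\leq z$, and put $A:=\{x\in\Pa(a)\mid y^\sharp(x)<f(x)\}$. Since $y^\sharp$ has values in $\overline V$, the relation $y\leq(a,f-\delta1_S)$ holds exactly when $S\subset A$. By Lemma~\ref{lem:basic}.(1), all such $S$ belong to $\Delta_z$. Thus $\Ko_zG$ is the augmented chain complex of the full simplex on $A$. It is acyclic if $A\neq\emptyset$, and is $K$ in degree $0$ otherwise. If $b<a$, then a parent $x\geq b$ of $a$ satisfies $y^\sharp(x)=-1<f(x)$, and so lies in $A$. If $b=a$, then $A$ is empty only for $g=f$. Hence $A$ is empty if and only if $y=z$, which proves the claim.

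The total complex of the double complex $\Ko_zP$ is therefore quasi-isomorphic to $\tp_zP$. By exactness it is also quasi-isomorphic to $\Ko_zF$. As $\tp_zP$ has zero differential, (1) follows.

\smallskip\noindent
(2):\quad Assume $F$ has an $n$-resolution $Q\to F$. We can take $n$ finite, and enlarge $V$ so that the generators of $Q$ lie in $\R(I,V)$. Let $\overline Q\to\overline F$ be the left Kan extension to $\Rb(I)$. Its value at $z$ is isomorphic to its value at $\lfloor z\rfloor$. By~\ref{pt:grid}, it is thus isomorphic to its value at a point of $\R(I)$, where it is exact. So $\overline Q$ is the beginning of a projective resolution of $\overline F$. For $i<n$, the space $(\bb^iF)_z$ is then a subquotient of $\tp_z\overline Q_i$, which vanishes outside a finite subset of $\R(I)$.

Conversely, if the condition on supports holds, then the terms $P_i$ with $i<n$ restrict to an $n$-resolution of $F$. An endomorphism $\phi$ of this resolution over $F$ extends to $\Rb(I)$ by Kan extension, and then to all of $P$ by projectivity. The extension is homotopic to the identity, so it induces the identity on each $\tp_zP_i$. For $i<n$ the finite matrix of $\phi_i$ is therefore unitriangular, and $\phi$ is an isomorphism.

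\smallskip\noindent
(3):\quad By (2), the functors $P_0,\dots,P_{n-1}$ are free with generators in $\R(I)$. Let $N$ be the kernel of $P_{n-1}\to P_{n-2}$, where $P_{-1}:=\overline F$. We show that $N=0$. Suppose not, and let $a$ be minimal among the elements of $I$ over which $N$ has a non-zero value. The functor $N$ factors through $\lfloor-\rfloor$. So among the finitely many grid points over $a$ there is a minimal $z=(a,f)$ with $N(z)\neq0$, and $N(y)=0$ for all $y<z$. Then $\tp_zN\neq0$. Since $P_n\to N$ is surjective, $(\bb^nF)_z\neq0$. By (1) and the assumption, $z$ is a boundary point: $f(x)=-1$ for some $x\in\Pa(a)$.

Put $z':=(a,-1_{\{x\}})$, so that $z\leq z'$ and $(x,0)\leq z'$. If $y=(b,g)$ is in $\R(I)$ and $y\leq z'$, then $y^\sharp(x)=-1$. As $g$ avoids $-1$, this forces $b\leq x$, that is, $y\leq(x,0)$. Consequently the structure map from $(x,0)$ to $z'$ is an isomorphism for every free functor generated in $\R(I)$, and for every cokernel of a map between two of them. This applies to $P_{n-1}$ and $P_{n-2}$, so $N(z')\cong N(x,0)$. The latter is zero by the minimality of $a$. But $N$ is a subfunctor of a free functor, so $N(z)\to N(z')$ is injective. This contradicts $N(z)\neq0$.

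For the last assertion take $n=d+1$, and recall that $\Ko_zF$ vanishes in degrees above $d$.
\end{proof}

When $I$ is finite, so is $\Rb(I,V)$. Statement (2) then decides $n$-resolvability by linear algebra on one explicit finite poset. We next show that the bound and the hypothesis in (3) cannot be improved.

\begin{example}\label{ex:sharp}
Let $z=(a,f)$ be in $\R(I)$, and choose $S\in\Delta_z$ with $|S|=\pardim(z)$. For a small $\varepsilon>0$, let $F$ be the cokernel of the sum of the inclusions
\[
\bigoplus_{x\in S}K[(a,f-\varepsilon1_{S\setminus\{x\}}),-)\longrightarrow K[(a,f-\varepsilon1_S),-).
\]
For $\delta<\varepsilon$, the generator lies below $z_{S'}$ exactly when $S'\subset S$. It is killed there unless $S'=S$. So $\Ko_zF$ is $K$ concentrated in degree $\pardim(z)$, and $(\bb^iF)_z=K$ for $i=\pardim(z)$.
\end{example}

\begin{example}\label{ex:cube}
Let $d\geq2$, and put $t:=\{1,\dots,d\}$ and $p:=t\setminus\{1\}$. Let $I$ be the lattice obtained from $2^t$ by adding three elements $q,x,c$ with
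\[
p<q<t<c,\qquad p<x<c.
\]
Then $\pardim(I)=d$, and unions of subsets of $t$ are still their coproducts. The lattice is not weakly consistent, since $C(x,c)$ contains $\{1\}$ and $p$ but not $t$.

For $A\subsetneq t$, define $u_A\in\R(I)$ over $A$ as follows. If $1\in A$, it has the value $-\frac12$ at the parent $A\setminus\{1\}$. All other values are $0$. Write $u_i$ for $u_{\{i\}}$, and let $F$ be the cokernel of the sum of the inclusions $\bigoplus_{i=1}^dK[u_i,-)\to K[u_\emptyset,-)$.

For $\emptyset\neq A\subsetneq t$ we have $u_A^\sharp=\max_{i\in A}u_i^\sharp$. So $u_A$ is the coproduct of $\{u_i\mid i\in A\}$ in $\Rb(I)$. The function $\max_{i\in t}u_i^\sharp$ is $-\frac12$ at $q$ and $x$, is $-1$ at $t$, and is $0$ at the parents of $t$ other than $q$. So the descendents of $\{u_1,\dots,u_d\}$ are the elements above one of
\[
u_t:=\bigl(t,-\tfrac121_{\{q\}}\bigr),\qquad e:=\bigl(c,-1_{\{t\}}-\tfrac121_{\{x\}}\bigr).
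\]
No parent of $t$ lies below $x$. Hence the coproduct of $u_t$ and $e$ is $e':=(c,-1_{\{t\}})$. With simplicial boundary maps we obtain a complex
\[
0\to K[e',-)\to K[u_t,-)\oplus K[e,-)\to\bigoplus_{|A|=d-1}K[u_A,-)\to\cdots\to\bigoplus_{|A|=1}K[u_A,-)\to K[u_\emptyset,-).
\]
The first map has as cokernel the functor that is $K$ on the descendents of $\{u_1,\dots,u_d\}$. After dividing out by it, the complex at a point $z$ is the augmented chain complex of the simplex on $\{i\mid u_i\leq z\}$. So this is a resolution of $\overline F$. It is minimal, because consecutive terms have no generating point in common.

The boundary points $e$ and $e'$ occur in degrees $d$ and $d+1$. By Theorem~\ref{thm:main}.(2), the functor $F$ is $d$-resolvable but not $(d+1)$-resolvable. For $d=2$ we get a tame functor that is not $3$-resolvable, on the realisation of a lattice with seven elements.
\end{example}

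\begin{example}\label{ex:sphere}
At boundary points, the extended Betti diagrams are not bounded in terms of the parental dimension. Let $I$ consist of a global minimum $o$ and elements $a_i,b_i$ for $1\leq i\leq n$, with $a_i,b_i<a_j,b_j$ for $i<j$. Then $\pardim(I)\leq2$. Let $F$ be the cokernel of the sum of the inclusions $K[(a_1,0),-)\oplus K[(b_1,0),-)\to K[(o,0),-)$.

By Lemma~\ref{lem:basic}.(2), restriction to $I=\{(a,0)\}$ turns each $K[(a,f),-)$ into $K[a,-)$. It turns $F$ into the simple functor at $o$, whose minimal resolution has $K[a_i,-)\oplus K[b_i,-)$ in degree $i$ for $1\leq i\leq n$. Hence $P$ has length at least $n$, and so does every projective resolution of $F$. In particular, no complex of length bounded in terms of $\pardim(I)$ can compute $\bb^iF$ at all boundary points.
\end{example}

It remains to identify the posets for which none of this can happen.

\begin{thm}\label{thm:syzygy}
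The following statements about a finite-type poset $I$ are equivalent:
\begin{enumerate}
\item $I$ is locally admissible;
\item $\Tame(\R(I),\vect)$ is closed under kernels;
\item every tame functor $\R(I)\to\vect$ is $3$-resolvable;
\item every tame functor $\R(I)\to\vect$ has a free resolution of finite length.
\end{enumerate}
If they hold, then $(\beta^iF)_z\cong H_i(\Ko_zF)$ for all tame $F$, all $z$ in $\R(I)$ and all $i\geq0$. Moreover, the supremum of the lengths of the minimal resolutions of tame functors equals $\pardim(I)$.
\end{thm}

\begin{proof}
Statements (1), (2) and (3) are equivalent by Corollary~\ref{cor:class}.(3) and Proposition~\ref{prop:kernels}, and (4) implies (3).

Assume (1), and let $F$ be tame. By Corollary~\ref{cor:class}.(3), $F$ is discretised by a finite $T$ such that every $T\leq z$ is a disjoint union of posets with global maxima. A colimit over $T\leq z$ is the direct sum of the values at these maxima. So the left Kan extension along $T\subset\R(I)$ is exact (compare~\cite[Lemma 10.5]{CJT}), and it preserves free functors. The restriction of $F$ to the finite poset $T$ has a free resolution of finite length. Its Kan extension is such a resolution of $F$, which proves (4).

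The formula for $\beta^iF$ now follows from Theorem~\ref{thm:main}.(1) and (2). It shows that the length of a minimal resolution is at most $\pardim(I)$. By Example~\ref{ex:sharp}, for every $z$ there is a tame functor whose minimal resolution has length at least $\pardim(z)$.
\end{proof}

\end{document}
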